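\documentclass[aps,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp limits on the confinement of an unstretchable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a smooth isometric immersion of the unit disk
$D^m \subset \R^m$ into $\R^d$, with $m<d<2m$, never fits in a ball of
radius less than $1$, and that its image has diameter at least
$\sqrt{2(m+1)/m}$. Both constants are optimal for every $m$, the second
when $d=2m-1$. They replace the constants $1/2$ and $1$ of Venkataramani,
Witten, Kramer and Geroch. We also give upper and lower bounds on the least
diameter for each $d$. These determine it whenever $2m-d$ divides $m+1$,
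and show that it equals $2$ if and only if $2d<3m$. The lower bounds come
from the faces of a convex set on which the immersion is rigid, and hold
for immersions of class $W^{2,d-m+1}$. The upper bounds come from folding
the disk along the facets of a regular simplex and smoothing all the
creases with only $d-m$ normal directions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A disk of paper can be rolled into a narrow tube, but the tube is as long
as the disk was wide. One does a little better by curling up three flaps
around an inscribed triangle. Much smaller shapes can be reached only by
crumpling. In this paper we ask how small a flat disk of any dimension can
be made by bending alone.

The answer depends on the dimension $m$ of the disk, the dimension $d$ of
the surrounding space, and the smoothness of the bending. The disk can be
made arbitrarily small by smooth isometric immersions if $d \geq 2m$
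\cite{KW}, and by $C^1$ isometric immersions if $d>m$ \cite{Nash,Kuiper}.
Venkataramani, Witten, Kramer and Geroch \cite{VWKG} proved that for smooth
immersions with $d<2m$ some radius of the disk stays straight. The
diameter of the image, which they call the {\em span}, is therefore at
least $1$, and an enclosing ball has radius at least $1/2$. They expected
the straight radius to be part of a flat simplex with vertices on the
boundary. DiDonna {\it et al.}\ \cite{DVWK} made a related conjecture about
flat pieces of dimension $2m-d$. Later work has concentrated on
regularity. Liu and Pakzad \cite{LP} proved that $W^{2,2}$ isometric
immersions of codimension one are developable. Jerrard and Pakzad \cite{JP}
proved this in codimension $k<m$ for the class $W^{2,p}$ with
$p \geq \min(2k,m)$, and obtained a weak form of developability for
$p=k+1$. We know of no earlier work that improves the two constants of
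Ref.~\cite{VWKG} for general $m$ and $d$, or that constructs immersions of
nearly least span in higher codimension.

Let $\rho(m,d)$ be the infimum of the span over all smooth isometric
immersions of the unit $m$-disk in $\R^d$. We show that, for $m<d<2m$,
\begin{equation}
\sqrt{\frac{2n}{n-1}} \;\leq\; \rho(m,d) \;\leq\;
\sqrt{\frac{2(m+1)}{d-m+1}}, \qquad \mbox{where} \quad
n = \left\lceil \frac{m+1}{2m-d} \right\rceil .
\label{eq:main}
\end{equation}
The two sides agree when $2m-d$ divides $m+1$. In particular
$$
\rho(m,2m-1) = \sqrt{2(m+1)/m},
$$
the edge length of a regular simplex inscribed in the disk. This is the
best constant in the main theorem of Ref.~\cite{VWKG}. We show as well that
the smallest ball containing the image always has radius exactly $1$, and
that the span can be reduced below $2$ if and only if $2d \geq 3m$. When
$2d \geq 3m$ and $2m-d$ does not divide $m+1$, we do not find the exact
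value of $\rho(m,d)$.

Section~\ref{sec:problem} sets up the problem and explains the ideas,
starting from a 2-sheet in three dimensions. Section~\ref{sec:rvw} states
the two known results that we rely on, and Section~\ref{sec:proofs}
contains the theorems and their proofs. In Section~\ref{sec:conclusions} we
return to the conjectures of Refs.~\cite{VWKG,DVWK} and describe what is
left open. An appendix collects the facts we use about faces of convex
sets.

\section{Isometric immersions of least span} \label{sec:problem}

Let $D^m$ be the closed unit disk in $\R^m$ and let $S$ be its boundary
sphere. A map $\phi : D^m \to \R^d$ is an isometric immersion if
\begin{equation}
\partial_\alpha \phi \cdot \partial_\beta \phi = \delta_{\alpha\beta},
\label{eq:iso}
\end{equation}
and its span is $\rho(\phi) = \max_{x,x'} \|\phi(x)-\phi(x')\|$. As in
Theorem 2 of Ref.~\cite{VWKG}, the sheet is allowed to pass through itself.
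Throughout the paper $m<d<2m$, and we write
$$
k = d-m, \qquad \nu = 2m-d = m-k, \qquad N = m+1, \qquad
n = \lceil N/\nu \rceil .
$$
Thus $k \geq 1$, $\nu \geq 1$ and $2 \leq n \leq N$. The rest of this
section is an informal guide to the proofs.

Consider first a 2-sheet in $\R^3$. The center of the disk lies either on a
generator that runs across the whole disk, or in a planar region whose
corners are on the boundary circle. In the first case the span is $2$. In
the second, the center lies in an undistorted inscribed triangle. One side
of this triangle subtends an angle of at least $2\pi/3$, so the span is at
least $\sqrt{3}$. To approach this value, we keep an inscribed equilateral
triangle flat and fold the three flaps over it. The creases do not cross
inside the disk, so each can be rounded off separately.

In higher dimensions the triangle is replaced by the set $K$ of points
whose distance from the center is unchanged by $\phi$.
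Lemma~\ref{lem:convex} shows that $K$ is convex and is moved rigidly.
Lemma~\ref{lem:faces} shows that every face of $K$ that enters the open
disk has dimension at least $\nu$. A convex set with this property must
reach out in nearly opposite directions, and Lemma~\ref{lem:weight} makes
this quantitative.

The construction is more delicate, because the creases now cross. Two
creases that cross can be rounded off by bending them into orthogonal
normal directions. However, the four faces of a tetrahedron meet in pairs,
and a 3-sheet in $\R^5$ has only two normal directions. We get around this
by bevelling the faces of all dimensions, and giving the $j$th normal
direction to the bevels along faces of codimension $j$. Bevels with the
same direction are then never adjacent. Their planes do intersect further
out, so the creases must also be steered away from each other. A change of
variables in Lemma~\ref{lem:fold} achieves this. It is convenient to carry
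out the construction for an orthant in $\R^{m+1}$, and to remove the extra
dimension at the end.

\section{The geometry of a tightly folded $m$-sheet} \label{sec:thm}

\subsection{Review of nullity and the maximum principle} \label{sec:rvw}

Our lower bounds hold in the following class, which contains all $C^2$
isometric immersions.

\begin{defn}
A continuous map $\phi : D^m \to \R^d$ is {\em admissible} if it is of
class $W^{2,k+1}_{\rm loc}$ in the open disk and satisfies
Eq.~(\ref{eq:iso}) almost everywhere. An interior point $z$ is {\em
regular} if $\phi$ is differentiable at $z$ and Eq.~(\ref{eq:iso}) holds
there.
\end{defn}

An admissible map is $1$-Lipschitz, so almost every point is regular. For a
$C^2$ immersion every interior point is regular. The {\em subspace of
relative nullity} at $x$ is
$$
\Delta(x) = \{ X \in \R^m : \nabla^2\phi(x)(X,Y) = 0
\mbox{ for all } Y \in \R^m \}.
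$$
The first result we need is Cartan's bound on the nullity: if $\phi$ is of
class $W^{2,2}_{\rm loc}$ and satisfies Eq.~(\ref{eq:iso}) almost
everywhere, then
\begin{equation}
\dim \Delta(x) \geq \nu \quad \mbox{for almost every } x.
\label{eq:cartan}
\end{equation}
See Lemma 1 of Ref.~\cite{VWKG} for the smooth case and Proposition 2.1 of
Ref.~\cite{JP} for the Sobolev case.

The second is Bony's maximum principle, in the form due to Lions
\cite{Lions}. Let $u$ be of class $W^{2,j}_{\rm loc}$ on an open subset of
$\R^j$, with a local maximum at $x_*$. If $P(x)$ is a bounded measurable
field of positive semidefinite symmetric matrices, then
\begin{equation}
\mathop{\rm ess\,lim\,inf}_{x \to x_*} \;
{\rm tr}\left( P(x) \nabla^2 u(x) \right) \leq 0 .
\label{eq:bony}
\end{equation}
For $u \in C^2$ this follows from the second derivative test.

\subsection{Span Theorems} \label{sec:proofs}

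We begin with the construction.

\begin{theorem} \label{thm:upper}
For every $R_s > \sqrt{2(m+1)/(d-m+1)}$ there is a $C^\infty$ isometric
immersion $\phi : D^m \to \R^d$ with $\rho(\phi) < R_s$.
\end{theorem}

For $p \in \R^N$, write $|p| = (|p_1|,\ldots,|p_N|)$. The map
$p \mapsto |p|$ folds $\R^N$ onto an orthant along $N$ creases. The next
lemma says that $k$ normal directions are enough to smooth all of them, in
any region where at most $k$ meet at a point.

\begin{lemma} \label{lem:fold}
Let $0<\epsilon<\eta<1$. Let $U_\eta$ be the open set of points
$p \in \R^N$ such that $\|p\|<2$ and at least $N-k$ of the co-ordinates
$p_i$ exceed $\eta$. There is a $C^\infty$ isometric immersion
$\Psi = (\pi,w) : U_\eta \to \R^N \times \R^k$ such that
\begin{enumerate}
\item $0 \leq \pi_i - |p_i| \leq \epsilon$ and $0 \leq w_j \leq \epsilon$
for all $i$ and $j$,
\item $\pi_i = p_i$ wherever $p_i > \eta$.
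\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $2\delta N^2 \leq \epsilon$ and
$12\delta \leq \epsilon^2$. Let $\chi \geq 0$ be a smooth function on $\R$
that vanishes on $(-\infty,0]$ and has $\int_0^\delta \chi^2 > 3$. Put
$$
h(t) = \int_0^t \chi^2, \qquad g(t) = 2\int_0^t \chi .
$$
For a subset $I \subseteq \{1,\ldots,N\}$, with $\#I$ elements and
indicator vector $\one_I \in \R^N$, define the affine function
$$
\ell_I(x) = \delta\,(\#I)^2 - \one_I \cdot x, \qquad x \in \R^N .
$$
We call $I$ {\em active} at $x$ if $\ell_I(x)>0$. Let
$y(x) = \sum_I h(\ell_I(x))\,\one_I$, where the sum is over all subsets.
The components of $y$ are nonnegative. We define $\Psi$ parametrically by
\begin{equation}
p = x - y(x), \qquad \pi = x + y(x), \qquad
w_j = \sum_{\#I = j} g(\ell_I(x)), \quad j=1,\ldots,k .
\label{eq:param}
\end{equation}
The Jacobian matrix of $x \mapsto p$ is
${\rm Id} + \sum_I \chi(\ell_I)^2\, \one_I \one_I^T \geq {\rm Id}$. This map
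is therefore a local diffeomorphism with
$\|p(x)-p(x')\| \geq \|x-x'\|$, and hence a diffeomorphism of $\R^N$. So
$\pi$ and $w$ are smooth functions of $p$. From now on we assume
$p \in U_\eta$, and establish three facts.

(a) {\em We have $\ell_I < \delta$ for every $I$, and $x_i>0$ for every
$i$.} If $I$ is active, some $i \in I$ has $x_i < \delta\,\#I < 1$. For
this $i$,
\begin{equation}
h(\ell_I) \leq y_i = x_i - p_i < 3 < h(\delta).
\label{eq:three}
\end{equation}
Since $h$ is nondecreasing, $\ell_I<\delta$. For inactive $I$ the
inequality is trivial. The case $I=\{i\}$ reads $x_i>0$.

(b) {\em If $i$ belongs to an active set $I$, then
$p_i \leq x_i < \delta N^2 < \eta$.} Indeed, (a) gives
$x_i \leq \one_I \cdot x < \delta (\#I)^2$. By the definition of $U_\eta$,
it follows that an active set has at most $k$ elements.

(c) {\em At most one set of each size is active.} Let $I \neq J$ both have
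$j$ elements. Their union and intersection have $j+r$ and $j-r$ elements
for some $r \geq 1$. Using (a), we get
$$
\ell_I + \ell_J = \ell_{I\cup J} + \ell_{I \cap J} - 2\delta r^2 < 0 .
$$

Only active sets contribute to $\dd w_j = 2\sum_{\#I=j}
\chi(\ell_I)\,\dd\ell_I$. By (c) this sum has at most one nonzero term, and
by (b) every active set occurs for some $j \leq k$. Therefore
$$
\sum_{j=1}^k \dd w_j^2 = 4 \sum_I \chi(\ell_I)^2 (\one_I \cdot \dd x)^2
= -4\, \dd x \cdot \dd y = \|\dd p\|^2 - \|\dd \pi\|^2 ,
$$
which says that $\Psi$ is isometric.

Since $x_i,y_i \geq 0$, we have $\pi_i - |p_i| = 2\min(x_i,y_i)$. By (b),
either $y_i=0$ or $x_i<\delta N^2$, so this quantity lies in
$[0,\epsilon]$. For active $I$, the Cauchy--Schwarz inequality together
with (a) and Eq.~(\ref{eq:three}) gives
$g(\ell_I)^2 \leq 4\,\ell_I\, h(\ell_I) \leq 12\delta$. Hence
$0 \leq w_j \leq \epsilon$ by (c). Finally, if $p_i>\eta$, then $y_i=0$ by
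(b), and so $\pi_i=p_i$.
\end{proof}

\begin{rem}
The ingredients of Eq.~(\ref{eq:param}) are familiar from other settings.
Passing from $(x,y)$ to $(x-y,x+y)$ is Minty's correspondence between
monotone and nonexpansive maps \cite{Minty}. Labelling the sets $I$ by
their size is the usual coloring of a barycentric subdivision.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H \subset \R^N$ be the $m$-dimensional plane $\sum_i q_i = 1$. Let
$e = N^{-1/2}(1,\ldots,1)$ be its unit normal, and let
$c = (1/N,\ldots,1/N) \in H$. Fix
$$
0 < R < R_0 = \sqrt{1/\nu - 1/N},
$$
and let $B$ be the closed disk in $H$ with center $c$ and radius $R$. For
$q \in B$,
\begin{equation}
\|q\|^2 = 1/N + \|q-c\|^2 < 1/\nu .
\label{eq:norm}
\end{equation}
If $q$ had at most $\nu$ positive co-ordinates, their sum would be at most
$\sqrt{\nu}\,\|q\| < 1$, which is impossible. So $q$ has at least
$\nu+1 = N-k$ positive co-ordinates. By compactness there is an
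$\eta \in (0,1)$ such that $q+se \in U_\eta$ for all $|s| \leq \eta$ and
all $q$ in a neighborhood of $B$ in $H$. Take $0<\epsilon<\eta$ and let
$\Psi$ be given by Lemma~\ref{lem:fold}.

The restriction of $\Psi$ to $B$ takes values in $\R^{d+1}$. To save one
dimension, we replace $B$ by a graph whose height is equal to $w_1$. At
each point of $U_\eta$ some $p_i$ exceeds $\eta$, and for this $i$ the
derivative of $\pi_i$ in the direction $e$ is $N^{-1/2}$. Since
$\|\partial_e \Psi\| = 1$, we get $|\partial_e w_1| < 1$. The function
$s \mapsto s - w_1(q+se)$ thus has positive derivative on $[-\eta,\eta]$.
It is nonpositive at $s=0$ and nonnegative at $s=\epsilon$. It has a unique
zero $s(q) \in [0,\epsilon]$, which is smooth in $q$ by the implicit
function theorem.

Set $G(q) = q + s(q)e$, so that $w_1 \circ G = s$, and define
$$
\psi = (\pi, w_2, \ldots, w_k) \circ G : B \to \R^{N+k-1} = \R^d .
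$$
Since $\Psi$ is isometric and $e$ is normal to $H$,
$$
\|\dd\psi\|^2 + \dd s^2 = \|\dd(\Psi\circ G)\|^2 = \|\dd G\|^2
= \|\dd q\|^2 + \dd s^2 .
$$
So $\psi$ is a smooth isometric immersion. By Lemma~\ref{lem:fold},
\begin{equation}
\| \psi(q) - (|q|,0) \| \leq (1+\sqrt{d}\,)\,\epsilon .
\label{eq:close}
\end{equation}
For $q,q' \in B$ we have $|q| \cdot |q'| \geq 0$, and Eq.~(\ref{eq:norm})
gives $\|\,|q|-|q'|\,\|^2 \leq \|q\|^2+\|q'\|^2 < 2/\nu$. Now identify
$\R^m$ with $H-c$ and put $\phi(x) = \psi(c+Rx)/R$. This is a smooth
isometric immersion of $D^m$, and
$$
\rho(\phi) \leq \frac{\sqrt{2/\nu} + 2(1+\sqrt{d}\,)\,\epsilon}{R}.
$$
As $R \to R_0$ and $\epsilon \to 0$, the right side tends to
$\sqrt{2N/(N-\nu)} = \sqrt{2(m+1)/(d-m+1)}$.
\end{proof}

We turn to the lower bounds.

\begin{theorem} \label{thm:lower}
Let $\phi : D^m \to \R^d$ be admissible.
\begin{enumerate}
\item If $\phi(D^m)$ lies in a closed ball with center $a$ and radius $r$,
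then $r^2 \geq 1 + \|\phi(0)-a\|^2$. The smallest enclosing ball is thus
the unit ball about $\phi(0)$.
\item The span satisfies $\rho(\phi) \geq \sqrt{2n/(n-1)}$, where
$n = \lceil (m+1)/(2m-d) \rceil$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas about the following set.

\begin{defn}
The {\em flat piece} through a regular point $z$ is
$$
K_z = \{ x \in D^m : \|\phi(x)-\phi(z)\| = \|x-z\| \}.
$$
\end{defn}

\begin{lemma} \label{lem:convex}
The set $K_z$ is compact and convex, and
$\phi(x) = \phi(z) + \nabla\phi(z)(x-z)$ for all $x \in K_z$.
\end{lemma}

This is a version of Lemmas 6 and 7 of Ref.~\cite{VWKG}. See also
Ref.~\cite{Ciosmak} for general $1$-Lipschitz maps.

\begin{proof}
If a $1$-Lipschitz map preserves the distance between two points, it is
affine on the segment joining them, by the case of equality in the triangle
inequality. Applying this to the segment from $z$ to $x \in K_z$ and
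differentiating at $z$ gives the formula. Since $\nabla\phi(z)$ is an
isometry, $\phi$ preserves the distance between any $x,x' \in K_z$. It is
then affine on the segment from $x$ to $x'$. So the formula holds on that
segment, which therefore lies in $K_z$. Compactness is clear.
\end{proof}

For a point $x$ of a compact convex set $K$, let
$$
V_K(x) = \{ v : x + tv \in K \mbox{ and } x - tv \in K
\mbox{ for some } t>0 \}.
$$
This is the linear subspace parallel to the smallest face of $K$ containing
$x$ (see the Appendix).

\begin{lemma} \label{lem:faces}
Let $K=K_z$. Then $\dim V_K(x) \geq \nu$ for every $x \in K \setminus S$.
In particular, all extreme points of $K$ lie on $S$.
\end{lemma}

Testing the nullity against the maximum of a squared distance is an idea of
Tompkins \cite{Tompkins}. The exclusion of interior extreme points
resembles Caffarelli's localization property for the Monge--Amp\`ere
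equation \cite{Caffarelli}.

\begin{proof}
The function
$$
f(x) = \|x-z\|^2 - \|\phi(x)-\phi(z)\|^2
$$
is nonnegative, vanishes exactly on $K$, and is of class
$W^{2,k+1}_{\rm loc}$. By Eq.~(\ref{eq:iso}), at almost every $x$,
\begin{equation}
\nabla^2 f(X,X) = -2\,(\phi(x)-\phi(z)) \cdot \nabla^2\phi(X,X) = 0
\quad \mbox{for all } X \in \Delta(x).
\label{eq:hess}
\end{equation}

Suppose that $x_0 \in K \setminus S$ has
$\dim V_K(x_0) \leq \nu-1 = m-(k+1)$. Choose a subspace $E$ of dimension
$k+1$ orthogonal to $V_K(x_0)$. Then $x_0$ is an extreme point of
$K \cap (x_0+E)$. Let $B$ be a closed ball in the plane $x_0+E$, with
center $x_0$ and radius $\sigma$, contained in the open disk. Let
$\partial B$ be its boundary in that plane. Being extreme, $x_0$ is not in
the convex hull of the compact set $K \cap \partial B$. Separating it from
this hull and rescaling, we find $b \in E$ with
$b \cdot (x-x_0) < -\sigma^2$ on $K \cap \partial B$. (If that set is
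empty, take $b=0$.) Consider
$$
u(x) = \|x-x_0\|^2 + b\cdot(x-x_0) - M f(x).
$$
On the compact subset of $\partial B$ where
$b\cdot(x-x_0) \geq -\sigma^2$, the function $f$ is positive. So we may fix
$M>0$ so large that $u<0$ on all of $\partial B$, while $u(x_0)=0$.

By continuity, for all small $\xi \in E^\perp$ the restriction of $u$ to
the parallel ball $B+\xi$ is larger at the center than anywhere on the
boundary, and so has an interior maximum. By Fubini's theorem we can choose
$\xi$ such that this restriction is of class $W^{2,k+1}$, its Hessian is
the restriction of $\nabla^2 u$ to $E$, and Eqs.~(\ref{eq:cartan}) and
(\ref{eq:hess}) hold almost everywhere on $B+\xi$. (If $E=\R^m$, take
$\xi=0$.)

Let $P(x)$ be the orthogonal projection of $E$ onto $\Delta(x) \cap E$.
This subspace is nonzero, because $\nu + (k+1) > m$. By
Eq.~(\ref{eq:hess}),
$$
{\rm tr}(P\, \nabla^2 u) = 2 \dim (\Delta(x) \cap E) \geq 2
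$$
almost everywhere on $B+\xi$. This contradicts Eq.~(\ref{eq:bony}) with
$j=k+1$.
\end{proof}

\begin{lemma} \label{lem:weight}
Let $K \subseteq D^m$ be a compact convex set with $\dim V_K(x) \geq \nu$
for all $x \in K \setminus S$. Let $j \geq 1$ be an integer with
$\dim K < j\nu$. Then for every $p \in K$ there are $x \in K \cap S$ and
$y \in K$ such that
$$
jp = x + (j-1)y .
$$
\end{lemma}

This is a relative of Dobbins' theorem on barycenters of points in the
skeleton of a polytope \cite{Dobbins}. We need only one point on $S$, and
this allows an elementary proof.

\begin{proof}
We use induction on $j$. If $j=1$, the hypotheses force $K \subseteq S$,
and we take $x=y=p$. For $j \geq 2$, the set
$$
Q = \{ (x,y) \in K \times K : x + (j-1)y = jp \}
$$
is compact and convex, and contains $(p,p)$. Let $(x,y)$ be an extreme
point of $Q$. If $x \in S$ we are done, so assume that $x \notin S$.

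We have $V_K(x) \cap V_K(y) = \{0\}$. Otherwise a nonzero vector $v$ in
both spaces would give two points $(x \pm (j-1)tv,\; y \mp tv)$ of $Q$, for
small $t>0$, with midpoint $(x,y)$. Consequently
$$
\dim V_K(y) \leq \dim K - \dim V_K(x) < (j-1)\nu .
$$
The face $F = K \cap (y+V_K(y))$ has $V_F = V_K$ at each of its points, so
it satisfies the hypotheses of the lemma with $j-1$ in place of $j$. Hence
$(j-1)y = x' + (j-2)y'$ with $x' \in F \cap S$ and $y' \in F$. Then
$$
jp = x' + (j-1)\,\frac{x + (j-2)y'}{j-1},
$$
and the last fraction is a point of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $z$ be a regular point.

1. By Lemma~\ref{lem:faces}, $z$ is a convex combination
$\sum_i \lambda_i x_i$ of points $x_i \in K_z \cap S$. By
Lemma~\ref{lem:convex}, $\phi(z) = \sum_i \lambda_i \phi(x_i)$, and so
$$
r^2 \geq \sum_i \lambda_i \|\phi(x_i)-a\|^2
= \|\phi(z)-a\|^2 + \sum_i \lambda_i \|x_i-z\|^2
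= \|\phi(z)-a\|^2 + 1 - \|z\|^2 .
$$
Regular points are dense, so we may let $z \to 0$. The unit ball about
$\phi(0)$ does contain the image, because $\phi$ is $1$-Lipschitz.

2. Since $\dim K_z \leq m < n\nu$, Lemmas~\ref{lem:faces} and
\ref{lem:weight} give $x \in K_z \cap S$ and $y \in K_z$ with
$nz = x+(n-1)y$. The inner product with $x$ attains its minimum over $K_z$
at an extreme point $x'$, which lies on $S$. Thus
$$
x \cdot x' \leq x \cdot y \leq \frac{n\|z\|-1}{n-1} .
$$
By Lemma~\ref{lem:convex},
$$
\rho(\phi)^2 \geq \|\phi(x)-\phi(x')\|^2 = \|x-x'\|^2 = 2 - 2\,x\cdot x'
\geq \frac{2n}{n-1}\,(1-\|z\|).
$$
Letting $z \to 0$ completes the proof.
\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} give Eq.~(\ref{eq:main}), and
with it the following exact results.

\begin{cor} \label{cor:exact}
Let $m<d<2m$.
\begin{enumerate}
\item If $2m-d$ divides $m+1$, then
$\rho(m,d) = \sqrt{2(m+1)/(d-m+1)}$.
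\item We have $\rho(m,d) \geq \sqrt{2(m+1)/m}$, with equality for $d=2m-1$.
The largest lower bound on the span that is valid in all dimensions is
$\sqrt{2}$.
\item We have $\rho(m,d)=2$ if and only if $2d<3m$.
\end{enumerate}
\end{cor}

\begin{proof}
If $n=N/\nu$, then $2n/(n-1) = 2N/(N-\nu)$. This proves the first claim.
The second follows from $n \leq N$ and the case $\nu=1$ of the first. For
the third, note that the span never exceeds $2$. If $2d<3m$, then
$2\nu \geq N$, so $n=2$ and the lower bound is $2$. If $2d \geq 3m$, then
$2(d-m+1)>m+1$, and the upper bound is less than $2$.
\end{proof}

\section{Discussion} \label{sec:conclusions}

The two natural measures of size behave differently. As the dimension $d$
grows, the radius of the smallest enclosing ball stays equal to $1$ until
$d=2m$, where its infimum drops to $0$. The span starts to give way at
$d = \lceil 3m/2 \rceil$, and at $d=2m-1$ it reaches the least value that
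Jung's theorem \cite{Jung} allows for an $m$-dimensional set of
circumradius $1$.

The flat pieces also bear on two conjectures. In Ref.~\cite{VWKG} it is
suggested that a point $z$ of a smooth sheet lies in an undistorted simplex
of dimension $\dim\Delta(z)$ with all its vertices on $S$. By
Lemma~\ref{lem:faces} and Carath\'eodory's theorem, every interior point
lies in such a simplex of dimension $\dim K_z \geq 2m-d$. On the open dense
set where $\dim\Delta$ is locally constant, the leaves of $\Delta$ are
totally geodesic both in the sheet and in $\R^d$ (Lemmas 3 and 4 of
Ref.~\cite{VWKG}), so $\dim K_z \geq \dim\Delta(z)$. Conversely, for
$x \in K_z$ the vector $X=x-z$ has $\nabla^2\phi(z)(X,X)=0$, and the Gauss
equation
$\|\nabla^2\phi(X,Y)\|^2 = \nabla^2\phi(X,X)\cdot\nabla^2\phi(Y,Y)$ puts it
in $\Delta(z)$. The suggestion is therefore correct on this open dense set.
It can fail elsewhere, for instance along the inflection line of a
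cylinder.

Conjecture 1 of Ref.~\cite{DVWK}, applied at the center of the disk,
asserts that there is a flat subsheet of dimension $\nu$ through the center
that contains a $\nu$-dimensional ball of diameter $1$.
Lemma~\ref{lem:faces} confirms the dimension, but the claim about size is
false in high dimensions. To see this, take the immersions $\psi$ in the
proof of Theorem~\ref{thm:upper}. We have
$$
\|q-c\|^2 - \|\,|q|-c\,\|^2 = \frac{2}{N}\sum_i (|q_i|-q_i).
$$
By Eq.~(\ref{eq:close}), as $\epsilon \to 0$ the flat pieces through $c$
can therefore accumulate only on the simplex
$T=\{q \in H : q_i \geq 0 \mbox{ for all } i\}$. Suppose that $T$ contains
a $\nu$-dimensional ball with center $q$ and radius $r$, and let $\Pi$ be
the orthogonal projection onto the subspace parallel to this ball. Then
$q_i \geq r\|\Pi \one_{\{i\}}\| \geq r\|\Pi \one_{\{i\}}\|^2$, and summing
over $i$ gives $r \leq 1/\nu$. After rescaling to the unit disk, the
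limiting radius is at most $1/(\nu R_0)$. For $m=17$ and $d=25$ this is
$\sqrt{2}/3$, which is less than $1/2$.

The main question we leave open is the value of $\rho(m,d)$ when
$2d \geq 3m$ and $2m-d$ does not divide $m+1$. In these cases $n \geq 3$
and $\nu/N < 1/(n-1)$, so the ratio of the two bounds in
Eq.~(\ref{eq:main}) is less than $(n-1)/\sqrt{n(n-2)} \leq 2/\sqrt{3}$. The
only such case with $m \leq 5$ is
$\sqrt{3} \leq \rho(4,6) \leq \sqrt{10/3}$. The proof of
Theorem~\ref{thm:lower} reduces the lower bound to a question about convex
sets with the property in Lemma~\ref{lem:faces}, and this seems the natural
place to look for an improvement.

Finally, our lower bounds apply to embeddings in particular, but the
immersions of Theorem~\ref{thm:upper} may intersect themselves. We do not
know whether forbidding self-intersections raises the least span.

\appendix*

\section{Faces of Convex Sets}

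Let $K$ be a nonempty compact convex subset of a Euclidean space, and let
$x \in K$. By convexity, the set $V_K(x)$ defined before
Lemma~\ref{lem:faces} is a linear subspace. It consists of the directions
in which one can move both ways from $x$ without leaving $K$. The point $x$
is {\em extreme} if $V_K(x)=\{0\}$.

The compact convex set $F = K \cap (x+V_K(x))$ is the {\em face} of $K$
determined by $x$, and its dimension is $\dim V_K(x)$. For every $y \in F$
we have $V_F(y)=V_K(y)$. To check this, note that $y-x \in V_K(x)$, so that
$x = \lambda y + (1-\lambda)y'$ for some $y' \in K$ and $0<\lambda<1$. If
$y \pm tv \in K$, then $x \pm \lambda t v \in K$. Hence $v \in V_K(x)$ and
$y \pm tv \in F$. The other inclusion is clear.

By the theorems of Minkowski and Carath\'eodory, each point of $K$ is a
convex combination of affinely independent extreme points. Adding further
extreme points if necessary, we can take their number to be $\dim K+1$. It
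follows that $K$ has extreme points, and that every linear function attains
its minimum over $K$ at one of them. Proofs may be found in
Ref.~\cite{Schneider}.

\begin{thebibliography}{99}

\bibitem{KW} E. M. Kramer and T. A. Witten, {\it Stress condensation in
crushed elastic manifolds}, Phys. Rev. Lett. {\bf 78}, 1303 (1997).

\bibitem{Nash} J. Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math.
{\bf 60}, 383 (1954).

\bibitem{Kuiper} N. H. Kuiper, {\it On $C^1$-isometric imbeddings I, II},
Indag. Math. {\bf 17}, 545 and 683 (1955).

\bibitem{VWKG} S. C. Venkataramani, T. A. Witten, E. M. Kramer and R. P.
Geroch, {\it Limitations on the smooth confinement of an unstretchable
manifold}, J. Math. Phys. {\bf 41}, 5107 (2000); arXiv:math-ph/0007003.

\bibitem{DVWK} B. A. DiDonna, S. C. Venkataramani, T. A. Witten and E. M.
Kramer, {\it Singularities, structures and scaling in deformed elastic
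$m$-sheets}, arXiv:math-ph/0101002.

\bibitem{LP} Z. Liu and M. R. Pakzad, {\it Rigidity and regularity of
co-dimension one Sobolev isometric immersions}, arXiv:1302.0075.

\bibitem{JP} R. L. Jerrard and M. R. Pakzad, {\it Sobolev spaces of
isometric immersions of arbitrary dimension and co-dimension},
arXiv:1405.4765.

\bibitem{Lions} P.-L. Lions, {\it A remark on Bony maximum principle},
Proc. Amer. Math. Soc. {\bf 88}, 503 (1983).

\bibitem{Minty} G. J. Minty, {\it Monotone (nonlinear) operators in Hilbert
space}, Duke Math. J. {\bf 29}, 341 (1962).

\bibitem{Ciosmak} K. J. Ciosmak, {\it Leaves decompositions in Euclidean
spaces and optimal transport of vector measures}, arXiv:1905.02182.

\bibitem{Tompkins} C. Tompkins, {\it Isometric embedding of flat manifolds
in Euclidean space}, Duke Math. J. {\bf 5}, 58 (1939).

\bibitem{Caffarelli} L. A. Caffarelli, {\it A localization property of
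viscosity solutions to the Monge--Amp\`ere equation and their strict
convexity}, Ann. of Math. {\bf 131}, 129 (1990).

\bibitem{Dobbins} M. G. Dobbins, {\it A point in a $nd$-polytope is the
barycenter of $n$ points in its $d$-faces}, Invent. Math. {\bf 199}, 287
(2015).

\bibitem{Jung} H. Jung, {\it Ueber die kleinste Kugel, die eine
r\"aumliche Figur einschliesst}, J. Reine Angew. Math. {\bf 123}, 241
(1901).

\bibitem{Schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed. (Cambridge University Press, 2014).

\end{thebibliography}

\end{document}
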